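\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\overline B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Regular covers with the optimal constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Let $U$ be a relatively compact open subanalytic subset of an $n$-dimensional real analytic manifold $M$ with a smooth Riemannian metric. A finite cover of $U$ by open subsets $U_i\subset U$ is \emph{regular with constant $C\ge1$} if
\begin{equation}\label{regular}
\dist(x,M\setminus U)\le C\max_i\dist(x,M\setminus U_i)\qquad\text{for all }x\in U .
\end{equation}
Parusi\'nski \cite[Theorem 0.2]{P} proved that $U$ has a regular cover by sets subanalytically homeomorphic to an open ball. Such covers are used to construct sheaves on the subanalytic site \cite{GS}, \cite{L}. Oudrane \cite{O} extended the theorem to all o-minimal structures, and noted that this extension also follows from work of Nguyen. These theorems give no bound on the constant or on the number of sets. We show that one can take $C=1$ and, at the same time, bound the number of sets in terms of the dimension alone.

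Below, \emph{definable} means definable with parameters in a fixed o-minimal expansion of the real field, for instance globally subanalytic. A \emph{disc} is an open definable set that is definably homeomorphic to an open ball.

\begin{thm}\label{main}
There is an absolute constant $c$ such that every connected open definable set $U\subset\R^n$, bounded or not, is the union of at most $c^n$ discs $U_i$ satisfying
$$
\dist(x,\R^n\setminus U)=\max_i\dist(x,\R^n\setminus U_i)\qquad\text{for all }x\in U .
$$
\end{thm}

Equivalently, each open Euclidean ball contained in $U$ is contained in one of the $U_i$. A disconnected set can be treated component by component. On a manifold we obtain the following.

\begin{thm}\label{manifold}
There is an absolute constant $c$ such that for every connected relatively compact open subanalytic $U\subset M$ there are $\rho>0$ and at most $c^n$ subanalytic discs $U_i\subset U$ satisfying
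$$
\min\{\rho,\dist(x,M\setminus U)\}\le\max_i\dist(x,M\setminus U_i)\qquad\text{for all }x\in U .
$$
\end{thm}

So \eqref{regular} holds with $C=1$ near the boundary of $U$. The cut-off $\rho$ is needed, as a long flat cylinder $S^1\times(0,l)$ shows.

By \cite[Theorem 0.3]{P} the members of a regular cover can be taken to be L-regular cells (see Subsection \ref{Lreg}). For these $C=1$ is impossible, because a round ball of dimension $n\ge 2$ is not an L-regular cell. Every larger constant is possible.

\begin{thm}\label{cells}
For every $C>1$, every bounded open subanalytic $U\subset\R^n$ has a regular cover with constant $C$ by open L-regular cells.
\end{thm}

Finally, exponentially many sets are necessary in Theorem \ref{main}, and Euclidean balls cannot be replaced by arbitrary convex sets. We do not determine the best value of $c$.

\begin{thm}\label{sharp}
{\rm(1)} Let $1\le C<2/\sqrt3$. For each $n$ there is a connected finite union of open balls in $\R^n$ whose regular covers with constant $C$ by simply connected sets all have at least $\frac12\bigl(2/(\sqrt3\,C)\bigr)^n$ members.

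{\rm(2)} There is a connected bounded open semialgebraic $U\subset\R^3$ such that, given finitely many simply connected definable subsets of $U$, some compact segment in $U$ lies in none of them.
\end{thm}

We do not use regular projections. The main step, Proposition \ref{finite}, sorts a finite family of almost round sets into boundedly many families of disjoint star-shaped sets. It borrows the largest-first selection and colouring from Besicovitch's covering theorem \cite{B}, but it must cover the whole sets and not only their centres. It is applied fibrewise, in a descending induction on the dimension of a set near which the untreated balls lie. The estimates behind this induction, in Subsection \ref{generic}, are of a kind familiar from the regular cells of \cite{K}, \cite{KP} and from the t-stratifications of \cite{H}.

We write $B(x,r)$ and $\cB(x,r)$ for open and closed Euclidean balls. For an open $V\subset\R^m$ we put $d_V(x)=\dist(x,\R^m\setminus V)$. The fibre of $E\subset\R^k\times\R^m$ over $w\in\R^k$ is $E_w$. The letter $c$ denotes absolute constants and $c(\cdot)$ constants depending only on the indicated arguments. Their values may change, but they never depend on the dimension.

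\section{Proofs}

\subsection{Reduction to disc systems}
We use $C^1$ cell decomposition, definable choice and uniform finiteness freely, see \cite{D}. We also use two facts about a definable set $H\subset\R^k\times\R^m$. Over each cell $\Omega$ of a fine enough cell decomposition of $\R^k$:
\begin{itemize}
\item $H$ is definably trivial, compatibly with finitely many given definable subsets (Hardt's theorem, \cite[Ch.~9, \S1]{D});
\item $H\cap(\Omega\times\R^m)$ is open in $\Omega\times\R^m$, provided the fibres of $H$ are open \cite[Ch.~6, \S2]{D}.
\end{itemize}

A \emph{disc system} is a finite, possibly empty, union of pairwise disjoint discs. The following lemma allows us to construct disc systems instead of discs.

\begin{lem}\label{join}
Every disc system in a connected definable $C^1$ submanifold $U$ of a Euclidean space is contained in a disc of $U$.
\end{lem}

\begin{proof}
We may assume $n=\dim U\ge2$. Add to the system the $n$-dimensional cells of a cell decomposition of its complement in $U$. We get disjoint discs $V_1,\dots,V_l$ whose complement $\Sigma$ has dimension less than $n$. It suffices to show that if $l\ge2$, then two of them lie in one disc disjoint from the others.

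Outside a closed definable set $\Sigma'$ of dimension at most $n-2$, the set $\Sigma$ is a $C^1$ hypersurface. Since $U\setminus\Sigma'$ is connected, somewhere its two sides belong to different discs $V,V'$. So there are a ball $D\subset\R^{n-1}$ and a definable chart $\varphi:D\times(-1,1)\to U$ sending $\{t>0\}$ into $V$ and $\{t<0\}$ into $V'$.

Let $h:V\to\R^n$ be a definable homeomorphism and $\psi=h\circ\varphi$. Then $|\psi(w,t)|\to\infty$ as $t\to0^+$. By cell decomposition, after shrinking $D$ there is $t_0>0$ such that $\psi$ is a nowhere zero $C^1$ embedding of $D\times(0,t_0]$, with $\partial_t|\psi|<0$ and $\psi(\cdot,t_0)$ bounded. Shrink $D$ so that the same holds for $V'$, and fix a smaller concentric ball $D'$. For large $T$ the equation $|\psi(w,\tau(w))|=T$ defines a $C^1$ function $\tau:D\to(0,t_0)$, and $g(w)=\psi(w,\tau(w))$ is a $C^1$ embedding of $D$ in the sphere of radius $T$. Put
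$$
\Theta=\{\varphi(w,t);\ w\in\overline{D'},\ 0<t\le\tau(w)\}.
$$
Apply Hardt's theorem to the function $|y|$ on $\R^n$ and the subset $\psi(\overline{D'}\times(0,t_0))$. For large $T$ it gives a definable homeomorphism of $\R^n$ taking $h(\Theta)$ to $\{\lambda y;\ y\in g(\overline{D'}),\ \lambda\ge1\}$.

Some definable homeomorphism of the sphere takes $g(\overline{D'})$ to a hemisphere. Indeed, by stereographic projection we may view $g$ as a map to $\R^{n-1}$, with $D$ centred at $0$ and $g(0)=0$. The embeddings $g_s(w)=g(sw)/s$ join $g$ to a linear map $g_0$, continuously in the $C^1$ topology on compact sets. Let $\chi$ be a definable $C^1$ function with compact support in $g_s(D)$, equal to $1$ on $g_s(\overline{D'})$. For $s'$ near $s$, the map $\mathrm{id}+\chi\cdot(g_{s'}\circ g_s^{-1}-\mathrm{id})$ is a definable diffeomorphism taking $g_s(\overline{D'})$ to $g_{s'}(\overline{D'})$. So in finitely many steps we pass from $g(\overline{D'})$ to an ellipsoid, which proves the assertion.

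Thus the pair $(V,\Theta)$ is definably homeomorphic to $(\R^n,\{y_n\ge0,\,|y|\ge T\})$. The latter set is the epigraph of a continuous function. Hence $Q=V\setminus\operatorname{int}\Theta$ is definably a closed half-space. Define $\Theta',Q'\subset V'$ in the same way. The open set $W=V\cup V'\cup\varphi(D'\times0)$ is the union of its closed subsets $Q$, $Q'$ and $\Theta\cup\Theta'\cup\varphi(D'\times0)$. The last one is definably a closed ball minus its equator, that is, $\R^{n-1}\times[-1,1]$. The half-spaces $Q,Q'$ are attached by their boundaries to its two boundary components. So $W$ is a disc.
\end{proof}

\subsection{Round sets}
Let $V\subset\R^m$ be open. For $\sigma\in\R^m$, $t>0$ and $0<\eta<1$ define the \emph{round set}
$$
R^V_\eta(\sigma,t)=\{y\in B(\sigma,(1+\eta)t);\ [y,z]\subset V\text{ for all }z\in\cB(\sigma,(1-\eta)t)\}.
$$
We omit $V$ when it is clear. This set is open and star-shaped with respect to each point of its \emph{inner ball} $\cB(\sigma,(1-\eta)t)$. It is nonempty exactly when the inner ball lies in $V$. It contains $B(\sigma,t)$ if $B(\sigma,t)\subset V$. Comparing the inner and the outer balls gives
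\begin{equation}\label{mono}
R_\eta(\sigma,t)\subset R_{\eta+2\theta}(\sigma',t')\qquad\text{if }|\sigma-\sigma'|+|t-t'|\le\theta t' .
\end{equation}
Theorems \ref{main} and \ref{manifold} will be deduced from the following statement.

\begin{prop}\label{key}
There is an absolute constant $\eta_0>0$ with the following property. Every bounded open definable $V\subset\R^n$ contains at most $c^n$ disc systems such that each set $S_x=R^V_{\eta_0}(x,d_V(x))$, $x\in V$, lies in one of them.
\end{prop}

We begin with two elementary properties of round sets.

\begin{lem}\label{slice}
Let $V\subset\R^k\times\R^m$ be open, $x=(w,z)$, $w'\in\R^k$ and $\eta\le1/100$. Suppose that $\cB(\sigma,(1-\eta)t)\subset V_{w'}$ and $|\sigma-z|+|t-r|\le\eta t$. Then the fibre of $R^V_\eta(x,r)$ over $w'$ is contained in $R^{V_{w'}}_{15\eta}(\sigma,t)$.
\end{lem}

\begin{proof}
Let $t=1$ and let $\zeta$ be in this fibre. Then $|\zeta-\sigma|<1+4\eta$. If $|\zeta-\sigma|\le1-\eta$, we conclude by convexity of $\cB(\sigma,1-\eta)$. Otherwise $|\zeta-z|\ge1-2\eta$, so
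$$|w'-w|^2\le(1+\eta)^4-(1-2\eta)^2\le9\eta .$$
The fibre over $w'$ of the inner ball of $R^V_\eta(x,r)$ then has centre $z$ and squared radius at least $(1-2\eta)^2-9\eta\ge1-13\eta$. So it contains $\cB(\sigma,1-15\eta)$.
\end{proof}

For $K\ge1$ put $\eta(K)=\frac1{64}(K+1)^{-3}$ and $\delta(K)=\frac1{16}(K+1)^{-1}$.

\begin{lem}\label{cone}
Let $|u|\le K$, $\eta\le\eta(K)$ and $b\ge2t>0$. Suppose that $\cB(\gamma+su,(1-\eta)s)\subset V$ for all $s\in[t,b]$. Let $e=u/|u|$, or any unit vector if $u=0$. Then
$$
\cB(y+se,\delta(K)s)\subset V\qquad\text{for }y\in R_\eta(\gamma+tu,t),\ 0\le s\le b/32 .
$$
\end{lem}

\begin{proof}
Let $\gamma=0$, $t=1$ and $y=u+q$, so that $|q|<1+\eta$. We claim that $y+sv\in V$ whenever $|v-u|\le1/8$ and $0\le s\le b-1$. This suffices, since $\cB(u,1/8)$ contains $(|u|+\frac1{16})\,\cB(e,\delta(K))$ and $(b-1)/16\ge b/32$.

If $s\ge4\eta$, then $|y+sv-(1+s)u|\le1+\eta+s/8\le(1-\eta)(1+s)$, as required. Now let $s<4\eta$, and put $h=\frac14(K+1)^{-2}$. If $q\cdot u<-1/2$, then $q\cdot v<-1/4$ and
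$$|q+hv|^2\le(1+\eta)^2-h/4\le(1-\eta)^2 .$$
So $y+hv$ is in the inner ball, and $y+sv\in[y,y+hv]\subset V$. If $q\cdot u\ge-1/2$, then $|q-hu|^2\le(1+\eta)^2+5h/4$. Therefore
$$
|y+sv-(1+h)u|\le1+\eta+5h/8+4\eta(K+1)\le(1-\eta)(1+h),
$$
and again $y+sv\in V$.
\end{proof}

\subsection{Finite families}
In this subsection $V\subset\R^m$ is any bounded open set, $m\ge1$, and $d=d_V$. For a nonempty open set $F$ and an open ball $\Delta$, the \emph{join} $F*\Delta$ is the union of all segments from $F$ to $\Delta$. It is open and star-shaped with respect to each point of $\Delta$. If it is bounded, its radial function about the centre of $\Delta$ is therefore continuous. In particular a bounded definable join is a disc.

A finite family of open subsets of $V$ is \emph{$N$-separable} if its nonempty members can be divided into groups, and each group given a ball $\Delta$ and one of $N$ colours, so that the following holds. The joins $F*\Delta$, where $F$ is the union of a group, lie in $V$, and those of the same colour are pairwise disjoint. If each member of a family lies in a member of an $N$-separable family, then it is $N$-separable too. Under unions of families the numbers $N$ add.

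Put $\eta_1=\eta(2)/7$. An open set $E$ is a \emph{$(\delta,A)$-piece} with data $(p,r,e)$, where $|e|=1$, if
$$
E\subset B(p,r)\quad\text{and}\quad\cB(y+se,\delta s)\subset V\ \text{ for }y\in E,\ 0\le s\le Ar .
$$

\begin{prop}\label{finite}
For each $\delta\in(0,1]$ there is $A(\delta)\ge1$ such that every finite family consisting of $(\delta,A(\delta))$-pieces and round sets $R_{\eta_1}(\sigma,t)$ is $c(\delta)^m$-separable.
\end{prop}

The proof uses the following selection procedure.

\begin{lem}\label{thin}
Let $0<\theta\le1/2$ and $D\ge2$. A finite set of pairs $(p,r)\in\R^m\times(0,\infty)$ has a subset $\{(p_i,r_i)\}$ such that:
\begin{enumerate}
\item every pair satisfies $|p-p_i|+|r-r_i|\le\theta r_i$ for some $i$;
\item the subset splits into at most $c(\theta,D)^m$ classes, in each of which
\begin{equation}\label{gap}
i\ne j,\quad r_j\le r_i,\quad|p_i-p_j|\le Dr_i\quad\Longrightarrow\quad r_j\le r_i/D .
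\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Go through the pairs by decreasing $r$, and keep a pair unless (1) already holds for it. The balls of $\R^{m+1}$ with centres $(p_i,r_i)$ and radii $\theta r_i/3$ are disjoint. If $i$ precedes $j$ and \eqref{gap} fails, then $r_j\le r_i<Dr_j$ and $|p_i-p_j|<D^2r_j$. By comparing volumes, for given $j$ there are fewer than $(7D^2/\theta)^{m+1}$ such $i$. Now form the classes greedily.
\end{proof}

\begin{proof}[Proof of Proposition \ref{finite}]
\emph{Step 1: pieces with $d(p)\le r$.} Using a $\delta/2$-net of the unit sphere, split the family into $c(\delta)^m$ subfamilies. After halving $\delta$ we may then assume that all pieces have the same $e$. Put
$$
T=12/\delta,\qquad\mu=T+3+8(T+2)/\delta,\qquad D=2(\mu+1).
$$
Apply Lemma \ref{thin} with $1/2$ and $2D$. Unite the pieces assigned to the same pair, and double its radius. This divides $A$ by at most $4$. So, for a suitable $A(\delta)$, it remains to show that nonempty $(\delta,A)$-pieces $E_j$ with data $(p_j,r_j,e)$ form a $1$-separable family if $A\ge2D/\delta$, $d(p_j)\le r_j$, and \eqref{gap} holds.

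Number them so that $r_1\ge r_2\ge\cdots$. If $\dist(p_j,E_i)<\mu r_j$ for some $i<j$, choose one such $i$ as the \emph{parent} of $j$. Then $r_j\le r_i/D$ by \eqref{gap}. If there is no such $i$, call $j$ a \emph{root}.

Let $y\in E_j$, and let $j=j_0,j_1,\dots$ be the chain of successive parents, ending at a root $i$. Each point of $E_{j_l}$ is at distance less than $(\mu+1)r_{j_l}$ from $E_{j_{l+1}}$. Summing a geometric series, we find points $y_l\in E_{j_l}$, with $y_0=y$, such that
\begin{equation}\label{chain}
|y-y_l|\le Dr_{j_{l-1}}\le r_{j_l}\qquad(l\ge1).
\end{equation}
In particular $|y-p_{j_l}|<2r_{j_l}$ for all $l\ge0$. Given $s\in[0,Ar_i]$, take the least $l$ with $s\le Ar_{j_l}$. Then $|y-y_l|\le Ds/A\le\delta s/2$. Hence
\begin{equation}\label{long}
\cB(y+se,\delta s/2)\subset V\qquad(0\le s\le Ar_i).
\end{equation}

For a root $i$ let $F_i$ be the union of $E_i$ and its descendants. Put
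$$H_i=F_i*B(p_i+Tr_ie,r_i)\subset B(p_i,(T+1)r_i).$$
Each $q\in H_i$ has the form $y+sv$ with $y\in F_i$, $0\le s\le Tr_i$ and $|v-e|\le3/T=\delta/4$. By \eqref{long}, $\cB(q,\delta s/4)\subset V$. Thus $H_i\subset V$ and $|q-y|\le2s\le8d(q)/\delta$.

Suppose that this $q$ also lies in $H_{i'}$ for a root $i'>i$, and put $r=r_{i'}$. Then $d(q)\le(T+2)r$, so $|y-p_{i'}|\le(\mu-2)r$. In the chain of $y$ take the least $l$ with $j_l<i'$. We claim that $|y-y_l|\le r$. This is clear if $l=0$. Otherwise $j'=j_{l-1}>i'$, so $r_{j'}\le r$ and $|p_{j'}-p_{i'}|\le\mu r$. Then $r_{j'}\le r/D$ by \eqref{gap}, and the claim follows from \eqref{chain}. Consequently $\dist(p_{i'},E_{j_l})<\mu r$, which is impossible for a root. So the $H_i$ are disjoint.

\emph{Step 2: round sets.} Let $\eta=\eta_1$ and discard the empty sets. If $d(\sigma)>2t$, replace $t$ by $d(\sigma)$, which enlarges $R_\eta(\sigma,t)$. So we may assume $d(\sigma)\le2t$. Let $A$ be the constant given by Step 1 for $\delta(2)$. Apply Lemma \ref{thin} with $\theta=\eta$ and $D=\max\{4/\eta,64A\}$. By \eqref{mono} it suffices to treat sets $R_i=R_{3\eta}(\sigma_i,t_i)$ belonging to one class, with $t_1\ge t_2\ge\cdots$. Those which are $(\delta(2),A)$-pieces with data $(\sigma_i,2t_i,e)$ for some $e$ are handled by Step 1. Remove them.

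Fix $j$. For each $i<j$ such that $R_i$ meets $R_j$, choose $y_i\in R_i\cap R_j$ and write $\sigma_i=y_i+t_iu_i$, where $|u_i|\le2$. Suppose that $|u_i-u_{i'}|\le\eta$ for some $i'<i<j$. We have $|\sigma_i-\sigma_j|\le4t_i$ and $|\sigma_i-\sigma_{i'}|\le8t_{i'}$. So $t_j\le t_i/D$ and $t_i\le t_{i'}/D$. Thus $|y_i-y_{i'}|\le4t_j\le\eta t_i$, and \eqref{mono} gives
$$
R_i\subset R_{7\eta}(y_{i'}+t_iu_{i'},t_i).
$$
Since $y_{i'}\in R_{i'}$, the balls $\cB(y_{i'}+su_{i'},(1-3\eta)s)$, $0<s\le t_{i'}$, lie in $V$. As $t_{i'}/32\ge2At_i$, Lemma \ref{cone} shows that $R_i$ is one of the removed sets, a contradiction.

So the $u_i$ are $\eta$-separated, and $R_j$ meets at most $(5/\eta)^m$ earlier sets. Colour greedily, taking each $R_i$ as a group, with the ball $B(\sigma_i,t_i/2)$.

Finally, a piece with $d(p)>r$ lies in $R_{\eta_1}(p,r)$, so Step 2 applies to it.
\end{proof}

Suppose that $V,E_1,\dots,E_s\subset\R^k\times\R^m$ are bounded definable sets with open fibres, and that for every $w$ the sets $E_{j,w}$ form an $N$-separable family in $V_w$. There are finitely many ways to group and colour the indices. For each of them, the required condition on $w$ and on the centres and radii of the balls is definable. Definable choice therefore gives:
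\begin{itemize}
\item[$(*)$] there are definable $H_1,\dots,H_N\subset V$ whose fibres are disc systems, such that each $E_{j,w}$ lies in some $H_{i,w}$.
\end{itemize}

\subsection{Round sets near a finite set}
Fix the absolute constants
$$
\eta'=\eta_1/15,\qquad K_0=16/\eta',\qquad\eta_2=\eta(K_0)/3,\qquad\eta_0=\eta_2/15 .
$$
It is essential that the bound in the next statement does not depend on $K$.

\begin{prop}\label{fibre}
Let $V,Y\subset\R^k\times\R^m$, $m\ge1$, be bounded definable sets, $V$ with open fibres and $Y$ with finite fibres. Let $K\ge1$. There are at most $c^m$ definable sets $H_i\subset V$ whose fibres are disc systems, such that each $R^{V_w}_{\eta_2}(\sigma,t)$ with $\dist(\sigma,Y_w)\le Kt$ lies in some $H_{i,w}$.
\end{prop}

\begin{proof}
If $m=1$, take $H_1=V$. Let $m\ge2$ and $\eta=\eta_2$. We describe the construction in the fibre over $w$. All finite lists below have length bounded independently of $w$. They depend definably on $w$ if we enumerate points and intervals in lexicographic order and pad with empty sets.

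Let $\gamma$ run over $Y_w$ and $u$ over a fixed finite $\eta$-net of $\cB(0,K)$. By \eqref{mono} it suffices to treat the sets
$$R(t)=R_{3\eta}(\gamma+tu,t).$$
For given $\gamma,u$, the $t>0$ with $R(t)\neq\emptyset$ form a finite union of bounded intervals $J$, possibly points. Denote the ends of $J$ by $a\le b$.

Call an interval $[t_0,\Lambda t_0]$ \emph{short} if $\Lambda$ is independent of $w$. By \eqref{mono}, as $t$ runs over a short interval, each $R(t)$ lies in one of boundedly many sets $R_{\eta_1}(\gamma+t'u,t')$, where $t'=t_0(1+\eta/(K+1))^i$.

\emph{Case $|u|\le K_0$.} Let $\delta=\delta(K_0)$, $A=A(\delta)$ and $\Lambda=64A(K_0+2)$. Apply Lemma \ref{cone} with $b/2$ in place of $b$. It shows that the union of the $R(t)$ with $t\in J$, $t\le b/\Lambda$, is a $(\delta,A)$-piece, with $p=\gamma$ and $r=(K_0+2)b/\Lambda$. The other $t\in J$ lie in a short interval.

\emph{Case $|u|>K_0$.} Choose $e$ with $|u/|u|-e|\le1/K_0$ in a fixed net of the unit sphere having at most $c^m$ points. We treat together all triples $(\gamma,u,J)$ with the same $e$. Take $e$ as the first axis of $\R^m=\R\times\R^{m-1}$. Write $\gamma=(\gamma_1,\gamma'')$ and $u=(u_1,u'')$, so that $u_1\ge|u|/2$ and $|u''|\le|u|/K_0$. For each triple let $E$ be the union of the $R(t)$ with $[t/2,2t]\subset J$. The other $t\in J$ lie in the short intervals $[a,2a]$ and $[b/2,b]$.

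Suppose that one of the sets $R(t)$ forming $E$ meets the hyperplane $\{\xi\}\times\R^{m-1}$. Put $t_\xi=(\xi-\gamma_1)/u_1$. Then $|t-t_\xi|\le4t/|u|\le t/2$. Hence $t_\xi\in J$, $t\in[t_\xi/2,2t_\xi]$, and
$$
|t-t_\xi|\,(|u''|+1)\le16t_\xi/K_0=\eta't_\xi .
$$
Since $3\eta\le\eta'$, Lemma \ref{slice} shows that the slice of $E$ at $\xi$ lies in the single round set $R_{\eta_1}(\gamma''+t_\xi u'',t_\xi)$ of the slice of $V_w$.

By Proposition \ref{finite} we can apply $(*)$ to the sets $E$, with parameter $(w,\xi)\in\R^{k+1}$. We get at most $c^{m-1}$ sets $G_i$. Decompose $\R^{k+1}$ into cells over each of which every $G_i$ is trivial and relatively open, and every $E$ lies in a single $G_i$. These cells cut the line $\{w\}\times\R$ into open intervals and a finite set $Z_w$. The part of $G_{i,w}$ over $\R\setminus Z_w$ is a disc system. If $[t/2,2t]\subset J$, then the connected set $R(t)$ lies in one of these systems, unless it meets a hyperplane over some $\xi\in Z_w$. In that event $t$ lies in the short interval $[t_\xi/2,2t_\xi]$. Taking all $e$ together, we have used at most $c^m$ disc systems.

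There remain the pieces from the first case and the round sets coming from all the short intervals. To these apply Proposition \ref{finite} and $(*)$.
\end{proof}

\subsection{Variation of the fibres}\label{generic}
We allow $k=0$, with the convention $\dist(\cdot,\emptyset)=\infty$. Given $\eps>0$, put $\kappa=\eps/(k+1)$.

\begin{lem}\label{dich}
Let $f$ be a definable function on a subset of $\R^k$. On each open cell $\Omega$ of a fine enough cell decomposition of its domain, $f$ is $C^1$, and either $|\nabla f|\le\eps$ on $\Omega$ or $|f|\ge\kappa\dist(\cdot,\partial\Omega)$ on $\Omega$.
\end{lem}

\begin{proof}
Arrange that $f$ and all $|\partial_if|-\kappa$ have constant sign on $\Omega$. If the first alternative fails, then $|\partial_if|>\kappa$ on $\Omega$ for some $i$. Move from $w\in\Omega$ parallel to the $i$-th axis, in the direction in which $|f|$ decreases. Since $f$ keeps its sign, we leave $\Omega$ within distance $|f(w)|/\kappa$.
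\end{proof}

\begin{lem}\label{bands}
Let $I\subset\R^k\times[0,\infty)$ be bounded and definable. There are a cell decomposition of $\R^k$ and, on each open cell $\Omega$, finitely many pairs $a\le b$ of definable locally $\eps$-Lipschitz functions, such that for $w\in\Omega$:
\begin{enumerate}
\item each $[a(w),b(w)]$ lies in the closure of $I_w$;
\item each $t\in I_w$ with $t<\kappa\dist(w,\partial\Omega)$ lies in some $[a(w),b(w)]$.
\end{enumerate}
\end{lem}

\begin{proof}
Over each open cell of a suitable decomposition, $I$ is a union of graphs and bands. Their bounding functions $a\le b$ (equal for a graph) may be assumed to satisfy Lemma \ref{dich}. If $a$ satisfies the second alternative, discard the pair. Otherwise, if $b$ satisfies it, replace $b$ by $\max\{a,\kappa\dist(\cdot,\partial\Omega)\}$.
\end{proof}

\begin{lem}\label{persist}
Let $E\subset\R^k\times\R^p$ be bounded and definable, $\eps>0$ and $K\ge1$. There are a closed nowhere dense definable $Z\subset\R^k$ and $L>2$ with the following property. If $\xi\in E_w$, $|\xi|\le Kr$ and $B(w,Lr)\cap Z=\emptyset$, then for every $w'\in B(w,2r)$ there is $\xi'\in E_{w'}$ with $|\xi'-\xi|\le\eps r$.
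\end{lem}

\begin{proof}
Splitting $E$ into finitely many parts, we may assume that either $\xi=0$ on $E$, or $\xi\neq0$ and $\xi/|\xi|$ ranges over a set of diameter at most $\eps/(4K)$. Apply Lemma \ref{bands}, with $\eps/4$, to the image of $E$ under $(w,\xi)\mapsto(w,|\xi|)$. Let $Z$ be the complement of the open cells. If $L$ is large, then $|\xi|\in[a(w),b(w)]$ for some pair. The interval $[a(w'),b(w')]$ contains a number within $\eps r/2$ of $|\xi|$. So some $\xi'\in E_{w'}$ has $\bigl||\xi'|-|\xi|\bigr|\le3\eps r/4$, and then $|\xi'-\xi|\le\eps r$.
\end{proof}

Now let $V\subset\R^n$ be bounded, open and definable. For a bounded definable $Y\subset\R^n$ and $K\ge1$ put
$$
P(Y,K)=\{x\in V;\ \dist(x,Y)\le Kd_V(x)\}.
$$
Fix $k<n$ and $m=n-k$. If $\dim Y\le k$, we say that a property holds for \emph{almost all} $x\in P(Y,K)$ if the exceptions lie in some $P(Y',K')$ with $\dim Y'<k$. For $k=0$ this means that there are no exceptions. Finitely many exceptional sets can be united, and
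\begin{equation}\label{start}
V=P(\partial V,1),\qquad\dim\partial V\le n-1 .
\end{equation}

An \emph{$\ell$-graph} is a bounded graph of a definable $C^1$ map $\gamma:\Omega\to\R^m$, where $\Omega\subset\R^k$ is open and $\|d\gamma\|\le\ell$. Suppose that the tangent planes of a bounded definable $k$-dimensional manifold are graphs of linear maps $\R^k\to\R^m$ of norm at most $\ell$. Then, by cell decomposition, it is a finite union of $\ell$-graphs up to a set of smaller dimension.

\begin{lem}\label{far}
Let $\Gamma$ be an $\ell$-graph, given by $\gamma:\Omega\to\R^m$. Let $Z\subset\R^k$ be closed, nowhere dense and definable, and let $L>0$. For almost all $x=(w,z)\in P(\Gamma,K)$ we have, with $r=d_V(x)$,
$$
B(w,Lr)\subset\Omega\setminus Z,\qquad|z-\gamma(w)|\le(1+\ell)(K+1)r .
$$
\end{lem}

\begin{proof}
The set $Y'=(\overline\Gamma\setminus\Gamma)\cup(\Gamma\cap(Z\times\R^m))$ has dimension less than $k$. Choose $q=(w_0,\gamma(w_0))$ with $|x-q|<(K+1)r$, and put $L'=L+K+1$. If $B(w_0,L'r)\subset\Omega\setminus Z$, both assertions follow. Otherwise follow $\gamma$ along the segment from $w_0$ to a nearest point outside $\Omega\setminus Z$. In the limit we reach a point of $Y'$ within $(1+\ell)L'r$ of $q$. So $x\in P(Y',K+1+(1+\ell)L')$.
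\end{proof}

\subsection{Proof of Proposition \ref{key}}
We first treat graphs that are almost parallel to a common plane.

\begin{lem}\label{flat}
Let $Y\subset\R^k\times\R^m$ be a finite union of $(\eta_0/8)$-graphs. There are at most $c^m$ disc systems in $V$ such that, for almost all $x\in P(Y,K)$, the set $S_x$ lies in one of them.
\end{lem}

\begin{proof}
Put $\eps=\eta_0/8$ and $K_1=2(K+1)$. Let $H_i$ be given by Proposition \ref{fibre} for $V,Y,K_1$. For each graph $\gamma:\Omega\to\R^m$ and each $i$, let $E_{\gamma,i}$ be the set of all $(w,\sigma-\gamma(w),t)$ with $w\in\Omega$, $t>0$ and
$$
\cB(\sigma,(1-\eta_0)t)\subset V_w,\qquad R^{V_w}_{\eta_2}(\sigma,t)\subset H_{i,w}.
$$
Apply Lemma \ref{persist} to these sets, with $\eps$ and $K_1+1$, and take $Z,L$ that work for all of them. Enlarge $Z$ so that its complement is a disjoint union of open cells over which all $H_i$ are open and trivial. Then $H_i'=H_i\setminus(Z\times\R^m)$ is a disc system.

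Almost every $x=(w,z)\in P(Y,K)$ satisfies the conclusion of Lemma \ref{far} for one of the graphs $\gamma$. Then $(w,z-\gamma(w),r)\in E_{\gamma,i}$ for some $i$, where $r=d_V(x)$. Let $w'\in B(w,2r)$. Lemma \ref{persist} and the bound $|\gamma(w')-\gamma(w)|\le2\eps r$ give a point $(w',\sigma-\gamma(w'),t)\in E_{\gamma,i}$ with
$$
|\sigma-z|+|t-r|\le4\eps r\le\eta_0t .
$$
By Lemma \ref{slice} the fibre of $S_x$ over $w'$ lies in $R^{V_{w'}}_{\eta_2}(\sigma,t)\subset H_{i,w'}$. The index $i$ does not depend on $w'$, so $S_x\subset H'_i$.
\end{proof}

\begin{lem}\label{step}
The same conclusion holds for any finite union $Y$ of $\ell$-graphs in $\R^k\times\R^m$, with $c$ independent of $\ell$.
\end{lem}

\begin{proof}
We may assume $k\ge1$. Let $s$ be the number of graphs $\gamma_j$, and let $\eps>0$ be small in terms of $s$ and $n$. Apply Lemma \ref{dich} to the components of the differences $\gamma_i-\gamma_j$. We get a cell decomposition of $\R^k$, compatible with the domains, such that on each open cell $\Omega$ any two of the maps defined there satisfy
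$$
\|d\gamma_i-d\gamma_j\|\le m\eps\ \text{ on }\Omega\qquad\text{or}\qquad|\gamma_i-\gamma_j|\ge\kappa\dist(\cdot,\partial\Omega)\ \text{ on }\Omega .
$$
As the $d\gamma_j$ are bounded, we may also assume that each of them varies by at most $\eps$ on $\Omega$. The part of $Y$ over the other cells has dimension less than $k$ and can be ignored.

The first alternative generates an equivalence relation on the graphs over $\Omega$. For a class $\alpha$ let $Y_\alpha$ be the union of its graphs, and put
$$
O_\alpha=\{(w,\zeta);\ w\in\Omega,\ |\zeta-\gamma_j(w)|<\tfrac\kappa2\dist(w,\partial\Omega)\text{ for some }j\in\alpha\}.
$$
These open sets, for all $\Omega$ and $\alpha$, are pairwise disjoint. Within a class all differentials are within $(sm+1)\eps$ of one linear map. So, in suitable orthonormal coordinates and up to a set of smaller dimension, $Y_\alpha$ is a finite union of $(\eta_0/8)$-graphs. Apply Lemma \ref{flat} to $V\cap O_\alpha$ and $Y_\alpha$, and call the resulting disc systems $H_{\alpha,i}$. Each $\bigcup_\alpha H_{\alpha,i}$ is again a disc system.

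By Lemma \ref{far} with $L$ large, almost every $x\in P(Y_\alpha,K)$ satisfies $B(x,2d_V(x))\subset O_\alpha$. For such $x$, neither $d_V(x)$ nor $S_x$ changes when $V$ is replaced by $V\cap O_\alpha$. Moreover $d_{V\cap O_\alpha}\le d_V$, so exceptional sets for $V\cap O_\alpha$ are exceptional for $V$. The lemma follows.
\end{proof}

Every $k$-plane is the graph, over some coordinate $k$-plane, of a matrix with entries in $[-1,1]$: choose a largest Pl\"ucker coordinate. So, up to a set of smaller dimension, a bounded definable $Y$ with $\dim Y\le k$ is a finite union of $n$-graphs over the coordinate $k$-planes. By Lemma \ref{step}, at most $\binom nkc^{n-k}$ disc systems take care of almost all $x\in P(Y,K)$. Start from \eqref{start} and descend from $k=n-1$ to $k=0$. No exceptions remain at the end, and we have used at most $(1+c)^n$ disc systems. This proves Proposition \ref{key}.

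\subsection{Proof of Theorems \ref{main} and \ref{manifold}}
For bounded $U\subset\R^n$, Theorem \ref{main} follows from Proposition \ref{key} and Lemma \ref{join}, because $B(x,d_U(x))\subset S_x$.

If $U$ is unbounded, we may assume $U\ne\R^n$ and $0\notin U$. Let $\Delta_1,\dots,\Delta_{2n}$ be the closed balls of radius $1/(2\sqrt n)$ centred at the standard basis vectors and their opposites. An open ball in $U$ lies in a half-space with $0$ on its boundary, so it misses some $\Delta_j$. Inversion in $\partial\Delta_j$ takes $U\setminus\Delta_j$ to a bounded definable set, and takes the balls it contains to balls. Apply Proposition \ref{key} to these $2n$ bounded sets, pull the disc systems back to $U$, and use Lemma \ref{join}. This proves Theorem \ref{main}.

For Theorem \ref{manifold} observe that $S_x$ contains every convex set $G$ with
$$
B(x,s)\subset G\subset V\cap B(x,(1+\eta_0)s)\quad\text{for some }s>0 .
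$$
Indeed, $r=d_V(x)\ge s$. If $r\ge(1+\eta_0)s$, then $G\subset B(x,r)$. Otherwise $(1-\eta_0)r<s$, so $G$ contains the inner ball of $S_x$.

Embed $M$ analytically as a closed submanifold of a Euclidean space. Its relatively compact subanalytic subsets are then globally subanalytic. Put $\lambda=(1+\eta_0)^{1/2}$. Each point has a small analytic chart in which, uniformly for small $r$, the geodesic balls of centre $x$ and radius $r$ are convex and lie between $B(x,r/\lambda)$ and $B(x,\lambda r)$. Convexity holds because the squared distance from $x$ has positive definite Hessian near $x$.

Cover $\overline U$ by $n+1$ finite families of pairwise disjoint open subanalytic sets $O$, each relatively compact in such a chart. For this, take the open stars of the vertices in the barycentric subdivision of a fine subanalytic triangulation, grouped by the dimension of the corresponding simplex. For small $\rho$, each geodesic ball in $U$ of radius at most $\rho$ lies in some $O$. By the observation it then lies in a set $S_x$ for $V=U\cap O$. Apply Proposition \ref{key} to each $U\cap O$, and unite the $i$-th disc systems within each family. We obtain at most $(n+1)c^n$ disc systems, and Lemma \ref{join} completes the proof.

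\subsection{Proof of Theorem \ref{cells}}\label{Lreg}
Here definable means globally subanalytic. An open \emph{L-regular cell} in $\R$ is a bounded open interval. In $\R^n$ it is, in suitable orthonormal coordinates, a set $\{f(x')<x_n<g(x')\}$ over an open L-regular cell of $\R^{n-1}$, where $f<g$ are analytic and subanalytic with bounded first derivatives. By \cite[Theorem A]{K}, finitely many bounded subanalytic sets can be compatibly partitioned into finitely many open L-regular cells and a nowhere dense set.

Between two concentric balls of radii $\beta<\beta'$ in $\R^m$ there is an L-regular cell, namely $\{\zeta_1^2+\dots+\zeta_j^2<\beta_j^2,\ 1\le j\le m\}$ with $\beta<\beta_1<\dots<\beta_m<\beta'$. Put $\theta=(1-1/C)/6$ and $\rho_j=1/C+j\theta$.

We use the same descending induction, with $V=U$. Given $k$, $Y$ and $K$, we must find finitely many L-regular cells in $U$ such that, for almost all $x\in P(Y,K)$, one of them contains $B(x,\rho_0d_U(x))$. Put
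$$K_1=2(K+1),\qquad\lambda=\max\{K_1+1,1/\theta\},\qquad\Lambda=2\lambda^2 .$$
Let $\eps$ be small in terms of $K$ and $C$. Splitting $Y$ according to its tangent planes and changing coordinates, we may assume that $Y$ is a single $\eps$-graph $\gamma$. Fix an L-regular cell $Q\subset\R^m$ with $B(0,\rho_4)\subset Q\subset B(0,\rho_5)$.

For each $u$ in a finite $\eps$-net of $\cB(0,K_1)\subset\R^m$, apply Lemma \ref{bands} to the set of $(w,t)$, $t>0$, such that
\begin{equation}\label{inside}
\gamma(w)+tB(u,\rho_5)\subset U_w .
\end{equation}
For each resulting triple $(\Omega,a,b)$, \eqref{inside} holds for all $w\in\Omega$ and all positive $t\in[a(w),b(w)]$. We associate with it sets of two types, described by their fibres.

\emph{Type I.} The fibre is $\gamma(w)+t(w)(u+Q)$, where $t$ is the median of $a$, $\tau f$ and $b$. Here $f\in\{a,b\}$, and $\tau$ runs over a finite $(\eps/\Lambda)$-net of $[1/\Lambda,\Lambda]$ containing $1$.

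\emph{Type II}, only for $|u|>\rho_3$. Rotate $\R^m$ so that $u$ lies on the positive first axis. The first coordinate on $B(u,\rho_2)$ lies in $(1/\lambda,\lambda)$. The cones with vertex $0$ over $B(u,\rho_1)$ and $B(u,\rho_2)$ cut the hyperplane $\zeta_1=1$ in concentric balls. Let $Q'\subset\R^{m-1}$ be an L-regular cell between them (a point if $m=1$). The fibre is
$$
\{\gamma(w)+s(1,q);\ q\in Q',\ \lambda a(w)<s<b(w)/\lambda\}.
$$
Each such $s(1,q)$ lies in $tB(u,\rho_2)$ for some $t\in(a(w),b(w))$.

Partition $\Omega$, up to a nowhere dense set, into open L-regular cells $\Omega'$ on which $\gamma,a,b$ and all the functions $t$ are analytic, and all $t$ and $b-\lambda^2a$ have constant sign. Over each $\Omega'$ take the sets of type I with $t>0$, and the set of type II if $b>\lambda^2a$. They lie in $U$ by \eqref{inside}.

They are L-regular cells. Indeed, apart from $\gamma_1+\lambda a$ and $\gamma_1+b/\lambda$, their bounding functions in the fibre variables have the form $\gamma_j+h\,F((\zeta'-\gamma')/h)$. Here $h=t(w)$ or $h=\zeta_1-\gamma_1(w)$, $F$ is a bounding function of $u+Q$ or $Q'$, and $\zeta',\gamma'$ are the relevant earlier coordinates. The derivatives are bounded because $d\gamma$, $dh$, $F$, $dF$ and the argument of $F$ are bounded.

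Let $x=(w,z)\in P(Y,K)$ and $r=d_U(x)$. By Lemmas \ref{far} and \ref{bands}, for almost all $x$ there are $u$, $(\Omega,a,b)$ and $\Omega'$ with
$$
|z-\gamma(w)-ru|\le\eps r,\qquad a(w)\le r\le b(w),\qquad B(w,r)\subset\Omega' .
$$
For $w'\in B(w,r)$, the fibre of $B(x,\rho_0r)$ over $w'$ lies in $\Phi=\gamma(w')+rB(u,\rho_1)$.

Suppose that $r/\Lambda\le f(w)\le\Lambda r$ for $f=a$ or $f=b$. Choose $\tau$ with $|\tau f(w)-r|\le\eps r$. Then $|t(w')-r|\le(\Lambda+1)\eps r$. As $\eps$ is small, $\Phi\subset\gamma(w')+t(w')B(u,\rho_4)$. So a cell of type I contains $B(x,\rho_0r)$.

Otherwise $\Lambda a(w)<r<b(w)/\Lambda$, and hence $\lambda^2a(w')<r<b(w')/\lambda^2$. If $|u|>\rho_3$, then $\Phi$ lies in the fibre of the cell of type II. If $|u|\le\rho_3$, take the cell of type I with $t=b$. Its fibre contains $B(\gamma(w'),\theta b(w'))\supset B(\gamma(w'),\lambda r)\supset\Phi$. Theorem \ref{cells} is proved.

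\subsection{Proof of Theorem \ref{sharp}}
(1) Put $\lambda=2/(\sqrt3\,C)>1$, and suppose that $N$ sets suffice for every connected finite union of open balls in $\R^n$. Let $\nu(R)$ be the largest size of a set $X\subset[0,R]^n$ whose points are at mutual distances at least $1$. Take such an $X$ of largest size, and let $W$ be the union of the balls $B_p=B(p,1/\sqrt3)$, $p\in X$.

No point $y$ lies in three of these balls, since
$$3\le\sum_{i<j}|p_i-p_j|^2\le3\sum_{i}|p_i-y|^2$$
for distinct $p_1,p_2,p_3\in X$. So their nerve is a graph $G$, and a partition of unity gives a map $W\to G$. If $|p-q|<2/\sqrt3$, then the squared distance from any third point of $X$ to $[p,q]$ is at least $1-|p-q|^2/4>1/3$. So $[p,q]$ is mapped into the edge $pq$, with ends going to ends. A polygon tracing a cycle of $G$ is therefore not null-homotopic in $W$.

Cover each component of $W$ by at most $N$ simply connected sets, with constant $C$. Colour $p\in X$ by the index of a set containing $B(p,\lambda/2)$. Join $p$ and $q$ if they have the same colour and $|p-q|<\lambda$. Then $[p,q]$ lies in the corresponding set, so the resulting graph has no cycles and is bipartite. Thus $X$ splits into $2N$ sets with mutual distances at least $\lambda$, and $\nu(R)\le2N\nu(R/\lambda)$. Iterating,
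$$\lambda^{jn}\le\nu(\lambda^j)\le(2N)^j\nu(1)\qquad\text{for all }j\ge1 .$$
Hence $2N\ge\lambda^n$.

(2) On $\R^3$ put $\alpha=y-x^2$ and $\beta=z-3xy+2x^3$. Then $(x,\alpha,\beta)$ are global coordinates. Let $U$ be a large open ball minus the twisted cubic $\{\alpha=\beta=0\}$. The affine maps
$$
T_h(x,y,z)=(x+h,\ y+2hx+h^2,\ z+3hy+3h^2x+h^3)
$$
preserve $\alpha$ and $\beta$. For $0<\eps<1$ let $I_\eps$ be the segment $\{(s,\eps^2,-5\eps^2s);\ |s|\le2\eps\}$. Along it
$$
(\alpha,\beta)=(\eps^2-s^2,\ 2s(s^2-4\eps^2)).
$$
This is a loop based at $(-3\eps^2,0)$ that winds once around the origin. In particular $T_hI_\eps\subset U$ for $h\in[0,1]$.

Suppose that each of these segments lies in one of finitely many definable sets $U_i\subset U$. The sets $\{h\in[0,1];\ T_hI_\eps\subset U_i\}$ have a number of components bounded independently of $\eps$. So for small $\eps$ one of them contains an interval $[h,h+4\eps]$. The initial points of the segments $T_{h'}I_\eps$, $h'\in[h,h+4\eps]$, form an arc in $U_i$. This arc joins the two ends of $T_hI_\eps$, and $(\alpha,\beta)$ is constant on it. The arc and the segment form a loop in $U_i$ along which $(\alpha,\beta)$ winds once around the origin. So $U_i$ is not simply connected.

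\begin{thebibliography}{GS}

\bibitem[B]{B} A. S. Besicovitch, \emph{A general form of the covering principle and relative differentiation of additive functions}, Proc. Cambridge Philos. Soc. 41 (1945), 103--110.

\bibitem[D]{D} L. van den Dries, \emph{Tame topology and o-minimal structures}, London Math. Soc. Lecture Note Ser. 248, Cambridge Univ. Press, 1998.

\bibitem[GS]{GS} S. Guillermou, P. Schapira, \emph{Construction of sheaves on the subanalytic site}, Ast\'erisque 383 (2016), 1--60.

\bibitem[H]{H} I. Halupczok, \emph{Non-Archimedean Whitney stratifications}, Proc. London Math. Soc. 109 (2014), 1304--1362.

\bibitem[K]{K} K. Kurdyka, \emph{On a subanalytic stratification satisfying a Whitney property with exponent 1}, Real algebraic geometry (Rennes, 1991), Lecture Notes in Math. 1524, Springer, 1992, 316--322.

\bibitem[KP]{KP} K. Kurdyka, W. Paw\l ucki, \emph{Subanalytic version of Whitney's extension theorem}, Studia Math. 124 (1997), 269--280.

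\bibitem[L]{L} G. Lebeau, \emph{Sobolev spaces and Sobolev sheaves}, Ast\'erisque 383 (2016), 61--94.

\bibitem[O]{O} M. Oudrane, \emph{Regular projections and regular covers in o-minimal structures}, arXiv:2110.06391.

\bibitem[P]{P} A. Parusi\'nski, \emph{Regular covers of open relatively compact subanalytic sets}, arXiv:1405.1845; published as \emph{Regular subanalytic covers}, Ast\'erisque 383 (2016), 95--102.

\end{thebibliography}

\end{document}
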